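# ASSOCIATIVITY IN TENSOR PRODUCTS OF COMPLETE LATTICES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Erné and Picado proved that the truncated tensor square of a complete lattice $B$, multiplied by closing the relation product, is a quantale iff $B$ is pseudocomplemented. We determine, for every $B$, which bracketings of a product of $n$ tensors agree. The number of different operations obtained is always $1$, $2^{n-2}$ or the Catalan number. The multiplication is associative iff the polars of $B$ are closed under the joins supplied by Galois maps, a condition strictly weaker than pseudocomplementation. Some nontrivial bracketing identity holds iff the polars are closed under joins indexed by sets of pairwise disjoint elements. For atomic lattices and lattices of countable density, associativity amounts to one inequality between cardinals, and we show that no such criterion works in general. The tensor square is a monoid only if $B$ is a power set lattice. The classification extends to closure spaces, augmented posets and semicategories.

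## 1. INTRODUCTION

Galois connections can be encoded by relations, and relations can be multiplied. The product of two such codes usually has to be closed before it is a code again, and this step endangers the associative law. In this paper we determine how much of that law survives.

All complete lattices are assumed to have at least two elements, and $\check B$ stands for $B\smallsetminus\{0\}$. A *Galois map* $g\colon A\to B$ between complete lattices turns arbitrary joins into meets. Such maps correspond bijectively to the *truncated tensors*
$$\{(x,y)\in\check A\times\check B: y\le g(x)\},$$
which form a closure system $\check A\otimes\check B$ (see [14] and [4, Corollary 6.2]). The product $R\odot S$ is the least truncated tensor containing the relation product $R\cdot S$.

Picado [13] showed that this multiplication yields a quantale when $B$ is a frame. The main theorem of Erné and Picado [4, Theorem 8.2] states that $\check B\otimes\check B$ is a quantale iff $B$ is pseudocomplemented, that is, iff each *polar* $c^\perp=\{y: c\wedge y=0\}$ is closed under all joins. They also proved that it is a unital quantale iff $B$ is atomic and boolean [4, Theorem 9.1]. Their necessity proof rests on the distributive law. In [4, Section 8] they raise the issue of when $\odot$ is associative, and obtain pseudocomplementation as a sufficient condition. We know of no later progress on this question. The natural guess, that the condition is also necessary, is wrong.

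**Example 1.1.** Adjoin a top element to the product $2\times\omega$ of two chains. In this countable distributive complete lattice, the polar of $(1,0)$ is $\{0\}\times\omega$, which has no greatest element. Nevertheless $\odot$ is associative, as we shall see in Section 6.

Call a subset of $\check B$ *cellular* if any two distinct members have meet $0$. We use three cardinal invariants:

- $\operatorname{sat}B$ is the least cardinal that is not the size of a cellular set.
- $\operatorname{d}B$, the *density*, is the least size of a coinitial subset of $\check B$.
- $\operatorname{add}B$ is the least size of a subset of a polar whose join lies outside that polar. It is $\infty$ if $B$ is pseudocomplemented.

The following weak form of pseudocomplementation will be decisive.

**(G)** *For every Galois map $g\colon B\to B$ and every $c\in B$, $\ g[\check B]\subseteq c^\perp$ implies $\bigvee g[\check B]\in c^\perp$.*

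Our main result is that every complete lattice has exactly one of the following types.

| type | condition on $B$ | operations given by bracketings of $n\ge2$ factors |
|---|---|---|
| I | (G) | $1$ |
| II | $\operatorname{sat}B\le\operatorname{add}B$, but not (G) | $2^{n-2}$ |
| III | $\operatorname{sat}B>\operatorname{add}B$ | $\frac1n\binom{2n-2}{n-1}$, all bracketings being different |

In types I and II we give a closed formula for every bracketing. For finite, algebraic or continuous lattices, it follows that a single nontrivial bracketing identity already forces $\check B\otimes\check B$ to be a quantale.

Sections 2–5 prove the classification in a setting that also covers the closure spaces, augmented posets and semicategories of [4]. Section 6 specializes to complete lattices, and Section 7 shows that the cardinal bounds found there are optimal. Section 8 deals with units.

The numbers in the table form the *associative spectrum* of Csákány and Waldhauser [1]. Lehtonen and Waldhauser [11] found the same three spectra for the algebras of undirected graphs; their results are not used here. For the associativity of a different composition of relations, defined by a factorization system in a category, see Klein [10].

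## 2. BISPACES, TENSORS AND POLARS

A *bispace* is a nonempty preordered set $X$ with two closure systems $\mathcal LX$ and $\mathcal RX$, each of which consists of down-sets and contains $\emptyset$ and all principal ideals. The closure operators are denoted by $\ell$ and $r$. The *transpose* $X^t$ has the same preorder, with $\mathcal LX$ and $\mathcal RX$ interchanged.

**Examples.** (1) For a complete lattice $B$, take $X=\check B$ and let both systems consist of the sets $\check B\cap{\downarrow}b$ with $b\in B$.

(2) From a closure space, remove the closure of $\emptyset$. If anything remains, equip it with the specialization preorder and use the induced closure system twice.

(3) Let $B$ be a poset and $\mathcal X,\mathcal Y\subseteq\mathcal PB$. Suppose the least $\mathcal X$-ideal and the least $\mathcal Y$-ideal, in the sense of [4, Section 4], are the same proper subset of $B$. Remove that subset from $B$ and from all $\mathcal X$-ideals and $\mathcal Y$-ideals.

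These are the settings of Theorems 8.2, 8.3 and 8.1 of [4], respectively.

For $T\subseteq X\times Y$ we write $xT$ and $Ty$ for the rows and columns, $UT=\bigcup_{x\in U}xT$, $TV=\bigcup_{y\in V}Ty$, $\operatorname{dom}T=TY$ and $\operatorname{ran}T=XT$. The relation $T$ is a *tensor* if all columns belong to $\mathcal LX$ and all rows to $\mathcal RY$. Tensors are down-sets of $X\times Y$, and they form a closure system $X\otimes Y$. We denote its closure by a bar and put $R\odot S=\overline{R\cdot S}$. For a tensor $T$,
$$U\times V\subseteq T\quad\text{implies}\quad \ell(U)\times r(V)\subseteq T. \tag{2.1}$$
If $K\in\mathcal LX$ and $L\in\mathcal RY$, then $K\times L$ and $(K\times Y)\cup(X\times L)$ are tensors. The converse relation $T^{op}$ lies in $Y^t\otimes X^t$, and $(R\odot S)^{op}=S^{op}\odot R^{op}$. The words "by symmetry" refer to this fact.

A subset of $X$ is *cellular* if no two distinct members have a common lower bound. For a down-set $U$ put
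$$U^\perp=\{x: {\downarrow}x\cap U=\emptyset\},\qquad U^\circ=U^{\perp\perp},$$
and write $x^\circ$ for $({\downarrow}x)^\circ$. Thus $x\in U^\circ$ iff every $x'\le x$ has a lower bound in $U$. By the Glivenko–Frink theorem [5], the down-sets $u=u^\circ$ form a complete boolean algebra $\mathcal BX$, with meet $u\cap v$, complement $u^\perp$ and joins $(\bigcup u_i)^\circ$. The description of $U^\circ$ gives, for down-sets $U,V$ and tensors $T$:

- **(P1)** $U\cap V=\emptyset$ iff $U^\circ\cap V=\emptyset$.
- **(P2)** If $M$ is a maximal cellular subset of $U$, then $({\downarrow}M)^\circ=U^\circ$.
- **(P3)** $U^\circ T=UT$ and $TV^\circ=TV$.

Every join-preserving map $h\colon\mathcal BX\to\mathcal BY$ has a unique *conjugate* $h^\dagger\colon \mathcal BY\to\mathcal BX$ in the sense of Jónsson and Tarski [8]. It is characterized by
$$h(u)\cap v=\emptyset\iff u\cap h^\dagger(v)=\emptyset,$$
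and is given by $h^\dagger(v)=(\bigvee\{u:h(u)\cap v=\emptyset\})^\perp$. It preserves joins, and one has $h^{\dagger\dagger}=h$ and $(gh)^\dagger=h^\dagger g^\dagger$.

We call a tensor $S$ *tame* if
$$\ell(\operatorname{dom}S)\subseteq(\operatorname{dom}S)^\circ\quad\text{and}\quad r(\operatorname{ran}S)\subseteq(\operatorname{ran}S)^\circ .$$
The second inclusion says that whenever $\operatorname{ran}S$ misses a principal ideal ${\downarrow}c$, so does its closure. Each cellular $M\subseteq X$ gives a *diagonal* tensor
$$D_M=\bigcup_{p\in M}{\downarrow}p\times{\downarrow}p\ \in X\otimes X,$$
with domain and range ${\downarrow}M$ and with $D_M\cdot D_M=D_M$.

Through Section 5 we fix a nonempty class $\mathfrak S$ of bispaces and consider only tensors between its members. The main case is a class with one member. We call $\mathfrak S$ *tame* if all these tensors are tame. Our second condition on $\mathfrak S$ is a distributive law at the bottom.

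**(C)** *Let $X,Y\in\mathfrak S$, let $M\subseteq X$ be cellular, and let $c\in Y$. If the sets $L_p\in\mathcal RY$ $(p\in M)$ all miss ${\downarrow}c$, then so does $r(\bigcup_{p\in M}L_p)$. The same holds with $\mathcal LY$ and $\ell$.*

## 3. OBSTRUCTIONS TO ASSOCIATIVITY

Tensors that are not tame can be made by playing a decreasing chain against an increasing one.

**Lemma 3.1.** *Let $\kappa$ be an infinite cardinal, $(K_\alpha)_{\alpha<\kappa}$ a decreasing sequence in $\mathcal LX$ with empty intersection, and $(N_\alpha)_{\alpha<\kappa}$ an increasing sequence in $\mathcal RY$. Let $\gamma(x)$ be the least $\alpha$ with $x\notin K_\alpha$. Then*
$$S=\{(x,y): y\in N_{\gamma(x)}\}$$
*is a tensor. Its range is contained in $\bigcup N_\alpha$, with equality if no $K_\alpha$ is empty.*

*Proof.* The rows are closed. If $y$ lies in no $N_\beta$, then $Sy=\emptyset$. Otherwise, with $\beta$ least such that $y\in N_\beta$, we have $Sy=\{x:\gamma(x)\ge\beta\}=\bigcap_{\alpha<\beta}K_\alpha\in\mathcal LX$. Finally, $x\in K_\alpha$ implies $N_\alpha\subseteq xS$. □

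**Lemma 3.2.** *If* (C) *fails then, possibly after transposing all members of $\mathfrak S$, there are $X,Y\in\mathfrak S$, a cellular set $M\subseteq X$, a tensor $S\in X\otimes Y$ and $c\in Y$ such that*
$$D_M\cdot S\subseteq S,\qquad \operatorname{ran}S\cap{\downarrow}c=\emptyset,\qquad r(({\downarrow}M)S)\cap{\downarrow}c\ne\emptyset. \tag{3.1}$$
*In particular, every tame class satisfies* (C).

*Proof.* Suppose first that some diagonal $D_M$ is not tame. By symmetry we may assume that $r({\downarrow}M)$ contains some $c\in({\downarrow}M)^\perp$. Then $S=D_M$ satisfies (3.1).

Now suppose that all diagonals are tame. Choose a violation of (C) with $\kappa=|M|$ least possible. By symmetry we may assume that it concerns $\mathcal RY$. Write $M=\{p_\alpha:\alpha<\kappa\}$ and $L_\alpha=L_{p_\alpha}$. It suffices to find a tensor $S$ whose range misses ${\downarrow}c$ and whose rows $xS$, for $x\le p_\alpha$, depend only on $\alpha$ and contain $L_\alpha$.

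If $\kappa$ is finite, then $\kappa=2$, since otherwise we could replace two of the sets by the closure of their union and obtain a smaller violation. In this case take
$$S=({\downarrow}p_0\times L_0)\cup({\downarrow}p_1\times L_1)\cup(X\times(L_0\cap L_1)).$$
Its rows are among $L_0$, $L_1$, $L_0\cap L_1$, and its columns are among $\emptyset$, ${\downarrow}p_0$, ${\downarrow}p_1$, $X$. So it is a tensor with the required properties.

If $\kappa$ is infinite, put
$$N_\alpha=r\Big(\bigcup_{\beta<\alpha}L_\beta\Big),\qquad K_\alpha=\ell({\downarrow}\{p_\beta:\beta\ge\alpha\})\qquad(\alpha<\kappa).$$
By minimality of $\kappa$, each $N_\alpha$ misses ${\downarrow}c$. Since diagonals are tame, $K_\alpha\subseteq({\downarrow}\{p_\beta:\beta\ge\alpha\})^\circ$. By (P1), $K_\alpha$ therefore misses ${\downarrow}p_\beta$ for all $\beta<\alpha$. An element of $\bigcap K_\alpha$ would thus lie both in $({\downarrow}M)^\perp$ and in $K_0\subseteq({\downarrow}M)^\circ$, so this intersection is empty.

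Let $S$ be the tensor from Lemma 3.1. Its range misses ${\downarrow}c$. For $x\le p_\alpha$ we have $\gamma(x)=\alpha+1$, and hence $xS=N_{\alpha+1}\supseteq L_\alpha$. □

Consider a full bracketing $t$ of $R_1\odot\dots\odot R_n$, where $n\ge2$. Every proper subterm is either a *left factor* or a *right factor* of the next larger subterm. The *canopy* of $t$ records which of the letters $R_2,\dots,R_{n-1}$ are left factors (cf. [12]). Two bracketings *agree* if they have the same value on all composable sequences of tensors.

For $j<n$, let $m_t(j)$ be the position at which the largest subterm ending at position $j$ begins. The function $m_t$ determines $t$. Indeed, the outermost product splits after the largest $j<n$ with $m_t(j)=1$, and one continues inside the two factors.

**Proposition 3.1.** (1) *If $\mathfrak S$ is not tame, then bracketings with different canopies do not agree.*

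(2) *If* (C) *fails, then no two different bracketings agree.*

*Proof.* Both conclusions are invariant under transposition. In (1) we may therefore take $S\in X\otimes Y$ and $c\in Y$ such that ${\downarrow}c$ misses $\operatorname{ran}S$ but meets $r(\operatorname{ran}S)$. In (2) we take $M,S,c$ as in (3.1).

Let $t,t'$ be the two bracketings. Interchanging them if necessary, we find $i,j$ with
$$m_t(j)\le i<m_{t'}(j)\le j<n .$$
In (1) we can arrange $i=j-1$, by choosing $j$ so that $R_j$ is a right factor in $t$ and a left factor in $t'$. Put $E=X\times X$ and $C={\downarrow}c\times Y$, and substitute
$$R_1=\dots=R_i=E,\quad R_{i+1}=\dots=R_{j-1}=D_M,\quad R_j=S,\quad R_{j+1}=\dots=R_n=C.$$
In (1), no letter $D_M$ occurs.

In either bracketing, let $P$ be the value of the largest subterm ending at $j$. This subterm is a left factor. Its partner has the value $C$, because $C\cdot C=C$.

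In $t'$, the subterm consists of $S$ and copies of $D_M$, so $P\subseteq S$. Hence $P\odot C=\emptyset$, and the value of $t'$ is empty.

In $t$, the subterm begins with $E$. The tensor $P$ contains the relation product of its letters. So it contains $X\times\operatorname{ran}S$ in case (1) and $X\times({\downarrow}M)S$ in case (2). By (2.1), it contains $X\times\{y\}$ for some $y\le c$, whence $P\odot C=X\times Y$. The remaining letters are copies of $E$ on the left and of $C$ on the right, so the value of $t$ is $X\times Y$. □

## 4. A PRODUCT FORMULA

Throughout this section, $\mathfrak S$ satisfies (C). With a tensor $S\in X\otimes Y$ we associate two maps:
$$S_+\colon\mathcal BX\to\mathcal BY,\ \ u\mapsto r(uS)^\circ,\qquad\quad S_-\colon\mathcal BY\to\mathcal BX,\ \ v\mapsto\ell(Sv)^\circ .$$

**Lemma 4.1.** *$S_+$ and $S_-$ preserve arbitrary joins.*

*Proof.* By symmetry we treat only $S_+$, which is clearly isotone. Let $u=\bigvee u_i$ and $w=\bigvee S_+(u_i)$. Choose a maximal cellular subset $M$ of $\bigcup u_i$. By (P2) and (P3), $uS=({\downarrow}M)S$.

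For $p\in M$, the set $L_p=r(({\downarrow}p)S)$ is contained in $w$, so it misses ${\downarrow}c$ for each $c\in w^\perp$. By (C), $r(uS)=r(\bigcup L_p)$ misses $w^\perp$. Thus $S_+(u)\subseteq w$. □

Hence the conjugates $S_-^\dagger$ and $S_+^\dagger$ exist. In general $S_-^\dagger$ differs from $S_+$, and this difference accounts for all remaining failures of associativity. The next lemma takes the place of [4, Lemma 8.2]. It controls the transfinite closure in $R\odot S$ by one tensor of a simple shape.

**Lemma 4.2.** *For $R\in X\otimes Y$, $S\in Y\otimes Z$, $u\in\mathcal BX$ and $w\in\mathcal BZ$,*
$$r\big(u(R\odot S)\big)=r\big(R_-^\dagger(u)\,S\big),\qquad \ell\big((R\odot S)w\big)=\ell\big(R\,S_+^\dagger(w)\big).$$

*Proof.* By symmetry it suffices to prove the first equation. Put $v=R_-^\dagger(u)$.

Let $y\in v$ and $y\,S\,z$. As $y^\circ$ meets $v$, the set $R_-(y^\circ)$ meets $u$. By (P1) and (P3), there is an $x\in u\cap\ell(R({\downarrow}y))$. Since $R({\downarrow}y)\times\{z\}\subseteq R\cdot S$, (2.1) gives $(x,z)\in R\odot S$. This proves $vS\subseteq u(R\odot S)$.

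For the converse put $K=\ell(Rv^\perp)$ and $L=r(vS)$. As $v^\perp$ misses $R_-^\dagger(u)$, the set $K\subseteq R_-(v^\perp)$ misses $u$. If $x\,R\,y\,S\,z$, choose $y'\le y$ in $v^\perp\cup v$. Then $x\,R\,y'\,S\,z$, so $x\in K$ or $z\in L$. Thus the tensor $(K\times Z)\cup(X\times L)$ contains $R\cdot S$, and hence $R\odot S$. Since $K$ misses $u$, we obtain $u(R\odot S)\subseteq L$. □

For $R\in X\otimes Y$, $T\in Z\otimes W$ and a join-preserving map $h\colon\mathcal BY\to\mathcal BZ$, define
$$R\langle h\rangle T=\bigcup\{Ry\times zT: h(y^\circ)\cap z^\circ\neq\emptyset\}.$$
By (P1), $h(y^\circ)$ meets $z^\circ$ iff it contains some $z'\le z$, and then $zT\subseteq z'T$. This observation and its symmetric counterpart yield
$$R\langle h\rangle T=\bigcup_{y\in Y}Ry\times h(y^\circ)T=\bigcup_{z\in Z}R\,h^\dagger(z^\circ)\times zT. \tag{4.1}$$
In particular, $R\langle id\rangle T=R\cdot T$ by (P3).

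**Theorem 4.1.** *Assume* (C). *Let $t$ be a bracketing of composable tensors $R_1,\dots,R_n$, where $n\ge2$. Put $h_i=(R_i)_-^\dagger$ if $R_i$ is a left factor in $t$, and $h_i=(R_i)_+$ if it is a right factor. Then*
$$t(R_1,\dots,R_n)=\overline{R_1\langle h_{n-1}\cdots h_2\rangle R_n},$$
*where an empty composite is the identity. In particular, the value of $t$ depends only on its canopy.*

*Proof.* We first show by induction that the value $P$ of a subterm occupying the positions $i,\dots,j$ satisfies, for all $u$ and $w$,
$$r(uP)=r\big((h_{j-1}\cdots h_i)(u)\,R_j\big),\qquad \ell(Pw)=\ell\big(R_i\,(h_j\cdots h_{i+1})^\dagger(w)\big). \tag{4.2}$$
For $i=j$ this is trivial. For $i<j$, the letter $R_i$ is a left factor and $R_j$ is a right factor, so (4.2) implies
$$P_+=h_j\cdots h_i=P_-^\dagger. \tag{4.3}$$

Now let $P=P'\odot P''$, where $P'$ occupies the positions $i,\dots,m$. Then $(P')_-^\dagger=h_m\cdots h_i$. This holds by (4.3) if $m>i$, and by the definition of $h_i$ if $m=i$. Lemma 4.2 and the induction hypothesis for $P''$ give
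$$r(uP)=r\big((h_m\cdots h_i)(u)\,P''\big)=r\big((h_{j-1}\cdots h_{m+1}h_m\cdots h_i)(u)\,R_j\big).$$
The second equation of (4.2) follows by symmetry.

Finally, let $P'\odot P''$ be the whole term, split after position $m$. Put $a=h_m\cdots h_2$ and $b=h_{n-1}\cdots h_{m+1}$. By (4.2),
$$\ell(P'z^\circ)=\ell\big(R_1\,a^\dagger(z^\circ)\big),\qquad r\big(a(y^\circ)P''\big)=r\big((ba)(y^\circ)\,R_n\big).$$
By (2.1), the closure of a union of rectangles depends only on the closures of their sides. Using the second and then the first union in (4.1), we get
$$P'\odot P''=\overline{P'\langle id\rangle P''}=\overline{R_1\langle a\rangle P''}=\overline{R_1\langle ba\rangle R_n}.\qquad\square$$

## 5. THE THREE TYPES

We can now assemble the main result.

**Theorem 5.1.** *Every nonempty class $\mathfrak S$ of bispaces has exactly one of the following types.*

(I) *$\mathfrak S$ is tame. Then $\odot$ is associative, and $R_1\odot\dots\odot R_n=\overline{R_1\cdot\ldots\cdot R_n}$.*

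(II) *$\mathfrak S$ satisfies* (C) *but is not tame. Then two bracketings agree iff they have the same canopy.*

(III) *$\mathfrak S$ violates* (C). *Then no two different bracketings agree.*

*Accordingly, the bracketings of $n\ge2$ factors yield $1$, $2^{n-2}$ or $\frac1n\binom{2n-2}{n-1}$ different operations.*

*Proof.* By Lemma 3.2 the types exclude each other. The assertions in (II) and (III) follow from Proposition 3.1 and Theorem 4.1.

Let $\mathfrak S$ be tame, so that (C) holds, and let $S\in X\otimes Y$ and $u\in\mathcal BX$. Choose a maximal cellular $M\subseteq u$ and put $K=\ell({\downarrow}M)$. Since $D_M$ is tame, ${\downarrow}M\subseteq K\subseteq u$. By (P2) and (P3), the tensor $S\cap(K\times Y)$ has range $KS=uS$. This tensor is tame, so $S_+(u)=(uS)^\circ$. By symmetry, $S_-(v)=(Sv)^\circ$.

These two maps are conjugate, because each of $uS\cap v=\emptyset$ and $u\cap Sv=\emptyset$ means that $S$ misses $u\times v$. Hence, in Theorem 4.1, $h_i(u)=(uR_i)^\circ$ for every bracketing. By (4.1) and (P3),
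$$R_1\langle h_{n-1}\cdots h_2\rangle R_n=R_1\cdot\ldots\cdot R_n.$$

It remains to see that all $2^{n-2}$ canopies occur. Label the letters "left" or "right" as prescribed, the first letter being left and the last one right. Some left letter is immediately followed by a right one. If $n>2$, bracket these two and treat them as a single letter, labelled right if it is now last and left otherwise. Then apply induction. □

**Corollary 5.1.** *For a bispace $X$, the following are equivalent:*

(a) *$X\otimes X$ is a semigroup under $\odot$.*
(b) *$X\otimes X$ satisfies the flexible law $(R\odot S)\odot R=R\odot(S\odot R)$.*
(c) *Every member of $X\otimes X$ is tame.*

*Proof.* Only (b) ⇒ (c) needs proof. If (c) fails, we may assume by symmetry that some ${\downarrow}c$ misses $\operatorname{ran}S$ but meets $r(\operatorname{ran}S)$. For $R={\downarrow}c\times X$ we get $S\odot R=\emptyset$. On the other hand, $R\odot S\supseteq{\downarrow}c\times r(\operatorname{ran}S)$, so $(R\odot S)\odot R\ne\emptyset$. □

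**Corollary 5.2.** *For a bispace $X$, the following are equivalent:*

(a) *The class $\{X\}$ satisfies* (C).
(b) *$X\otimes X$ satisfies $(Q\odot(R\odot S))\odot T=Q\odot((R\odot S)\odot T)$.*
(c) *The tensors of the form $R\odot S$ constitute a semigroup.*
(d) *Some two different bracketings agree on $X\otimes X$.*

*Proof.* The two sides in (b) have the same canopy, so (a) ⇒ (b). The implication (b) ⇒ (c) is clear. Condition (c) is a nontrivial bracketing identity in six letters, so it implies (d). Theorem 5.1 gives (d) ⇒ (a). □

## 6. COMPLETE LATTICES

The *type* of a complete lattice $B$ is that of the class $\{\check B\}$. Polars $c^\perp$ are now taken in $B$, as in the introduction.

**Theorem 6.1.** *A complete lattice $B$ has type* I *iff it satisfies* (G), *and type* III *iff $\operatorname{sat}B>\operatorname{add}B$. Thus $\check B\otimes\check B$ is a semigroup iff* (G) *holds, and it satisfies a nontrivial bracketing identity iff $\operatorname{sat}B\le\operatorname{add}B$.*

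*Proof.* The tensor belonging to a Galois map $g$ has range $\check B\cap{\downarrow}g[\check B]$, whose closure is $\check B\cap{\downarrow}\bigvee g[\check B]$. So (G) is the tameness condition for ranges. It implies the condition for domains, because $\check B\otimes\check B$ is closed under converses. Condition (C) says that $|M|<\operatorname{add}B$ for each cellular $M$, which means $\operatorname{sat}B\le\operatorname{add}B$. □

Forming joins in two steps shows that $\operatorname{add}B$ is $2$, an infinite regular cardinal, or $\infty$. If it is $2$, then $B$ has type III. Indeed, if $y_0,y_1\in c^\perp$ and $y_0\vee y_1\notin c^\perp$, then $\{c,y_0\}$ is a cellular set of size $2$.

**Theorem 6.2.** *For every complete lattice $B$,*
$$\operatorname{d}B<\operatorname{add}B\ \Longrightarrow\ \odot\text{ is associative}\ \Longrightarrow\ \operatorname{sat}B\le\operatorname{add}B .$$
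*If $B$ is atomic or has countable density, then $\odot$ is associative iff $\operatorname{d}B<\operatorname{add}B$.*

*Proof.* If $D$ is coinitial in $\check B$ and $g$ is antitone, then $\bigvee g[\check B]=\bigvee g[D]$. This gives the first implication, and the second is part of Theorem 6.1. If $B$ is atomic, its atoms form a cellular set of size $\operatorname{d}B$, so associativity implies $\operatorname{d}B<\operatorname{add}B$.

Now suppose $B$ is not atomic, $D$ is countable and coinitial, and $\odot$ is associative. Assume $\operatorname{add}B\le\omega$. Then $\operatorname{add}B=\omega$, and there is no infinite cellular set.

Pick $x>0$ with no atom below it. There is some $u$ with $0<u\le x$ such that any two nonzero elements below $u$ have a nonzero meet; otherwise repeated splitting would produce an infinite cellular set. List $D\cap{\downarrow}u$ as $d_0,d_1,\dots$ and put $t_n=d_0\wedge\dots\wedge d_n>0$. The meet of all $t_n$ lies below every nonzero element of ${\downarrow}u$. It is not an atom, so it is $0$.

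Since $\operatorname{add}B=\omega$, some polar contains a sequence $y_0\le y_1\le\dots$ but not its join. Lemma 3.1, applied to $K_n=\check B\cap{\downarrow}t_n$ and $N_n=\check B\cap{\downarrow}y_n$, yields a tensor that is not tame. This contradicts associativity. □

For many lattices, the quantale axioms in [4, Theorem 8.2] can be replaced by any single nontrivial bracketing identity. Recall that $B$ is *sectionally semicomplemented* if $x<y$ implies $x\wedge z=0$ for some $z$ with $0<z\le y$. Atomistic, orthomodular and relatively complemented lattices have this property. For its interplay with finite distributivity at the bottom, see [9].

**Corollary 6.1.** *Let $B$ be a complete lattice that is not of type* III.

(1) *If its polars are closed under directed joins, in particular if $B$ is finite, algebraic or continuous, then $B$ is pseudocomplemented.*

(2) *If $B$ is sectionally semicomplemented, then it is boolean.*

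*In both cases $\check B\otimes\check B$ is a quantale.*

*Proof.* (1) As $\operatorname{add}B\ne2$, the polars are also closed under finite joins.

(2) Let $m$ be the join of a maximal cellular subset $M$ of $c^\perp\smallsetminus\{0\}$. Then $m\in c^\perp$, since $|M|<\operatorname{add}B$. If some $y\in c^\perp$ were not below $m$, there would be a nonzero $z\le y$ with $z\wedge m=0$, contrary to the maximality of $M$. So $m$ is the pseudocomplement $c^*$.

If $c<c^{**}$, some nonzero $z$ would lie below both $c^*$ and $c^{**}$, which is impossible. Hence $c=c^{**}$ for all $c$, and $B$ is boolean by [5]. The last assertion follows from [4, Theorem 8.2]. □

One construction provides most of our examples. Let $A$ be a distributive pseudocomplemented complete lattice. Let $J$ be a distributive lattice with $0$ that has a least nonzero element $e$, has no greatest element, and has joins of all bounded subsets. Write $A\ltimes J$ for $A\times J$ with a new top $\top$ adjoined.

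**Lemma 6.1.** *$B=A\ltimes J$ is a distributive complete lattice with $\operatorname{sat}B=\operatorname{sat}A+1$ and $\operatorname{d}B=\operatorname{d}A+1$ (cardinal sums). Its non-principal polars are the sets $(a,0)^\perp={\downarrow}a^*\times J$ with $a\neq0$, and $\operatorname{add}B$ is the least size of an unbounded subset of $J$.*

*Proof.* A subset of $A\times J$ has the componentwise join if its second coordinates are bounded, and has the join $\top$ otherwise. Adjoining a top preserves distributivity. The set $(\check A\times\{0\})\cup\{(0,e)\}$ is a coinitial down-set of $\check B$, and $(0,e)$ is an atom. This gives the values of sat and d. For $j\ne0$ we have $(a,j)^\perp={\downarrow}a^*\times\{0\}$, and the remaining claims follow. □

**Examples.** All three types occur among countable distributive complete lattices.

(1) The lattice $2\ltimes\omega$ of Example 1.1 has density $2$ and $\operatorname{add}=\omega$. It has type I but is not pseudocomplemented.

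(2) Let $A$ be the chain $1>\frac12>\frac13>\dots>0$. Then $A\ltimes\omega$ has $\operatorname{sat}=3$ and $\operatorname{add}=\operatorname{d}=\omega$. By Theorems 6.1 and 6.2 it has type II.

(3) The finite subsets of $\omega$, together with $\omega$ itself, form an atomistic lattice that is not boolean. By Corollary 6.1 it has type III.

(4) For infinite regular cardinals $\mu$ and $\lambda$, the atomic lattice $\mathcal P\mu\ltimes\lambda$ has type I if $\mu<\lambda$, and type III otherwise.

## 7. THE LIMITS OF CARDINAL CRITERIA

Condition (G) quantifies over Galois maps, and one would like to replace it by something as simple as pseudocomplementation or an inequality between our invariants. We show that neither is possible.

By a theorem of Erdős and Tarski [3], $\operatorname{sat}B$ is finite or an uncountable regular cardinal. For lattices with an infinite cellular set, Theorem 6.2 therefore leaves open precisely the triples of invariants considered below. None of them decides the question.

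**Theorem 7.1.** *Let $\sigma\le\kappa\le\delta$ be cardinals, with $\sigma$ and $\kappa$ regular and uncountable. There are distributive complete lattices $B_1$ of type* I *and $B_2$ of type* II *such that*
$$\operatorname{sat}B_i=\sigma,\qquad\operatorname{add}B_i=\kappa,\qquad\operatorname{d}B_i=\delta\qquad(i=1,2).$$

*Proof.* We start with a standard boolean algebra. Let $P$ be the set of finite partial functions $p$ on $\sigma\times\delta$ with ordinal values $p(\alpha,\xi)<\alpha+2$, ordered by reverse inclusion. Let $A$ be its algebra of regular down-sets $u=u^\circ$.

The values at a single argument provide cellular sets of every size below $\sigma$. By the $\Delta$-system lemma (see [7]), any $\sigma$ members of $P$ include $\sigma$ members whose domains pairwise intersect in one fixed finite set. Two of these coincide on that set and so have a common extension. Hence $\operatorname{sat}A=\sigma$. Further, $|P|=\delta$, while any family of fewer than $\delta$ members of $P$ leaves some argument unused. Hence $\operatorname{d}A=\delta$.

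*The lattice $B_1$.* Put $B_1=A\ltimes\kappa$. By Lemma 6.1 it has the required invariants. Every decreasing $\kappa$-sequence in $B_1$ is eventually constant: the ordinal coordinates stabilize, and a strictly decreasing $\kappa$-sequence in $A$ would have $\kappa\ge\sigma$ pairwise disjoint nonzero differences.

Suppose (G) fails. Then some tensor $S$ has its range in a polar ${\downarrow}a^*\times\kappa$, with unbounded second coordinates. For $0<\alpha<\kappa$, the column of $S$ at $(0,\alpha)$ has a greatest element $x_\alpha>0$. These elements decrease, so they are eventually equal to some $x>0$. The row $xS$ contains all $(0,\alpha)$ with $\alpha>0$, and hence their join $\top$. This is a contradiction, so $B_1$ has type I.

*The lattice $B_2$.* Let $\mathcal U$ be the set of those up-sets of $\check A$ that are covered by fewer than $\kappa$ principal filters, ordered by inclusion. It is closed under taking smaller up-sets and under unions of fewer than $\kappa$ members. Since $\kappa\le\operatorname{d}A$, we have $\check A\notin\mathcal U$.

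Let $J$ be $\mathcal U\times\kappa$ with a new bottom adjoined. The least size of an unbounded subset of $J$ is $\kappa$, so $B_2=A\ltimes J$ has the required invariants. For $a\in\check A$ put $j_a=({\uparrow}a,0)\in J$, and define
$$S=\{((a,0),(0,j)): a\in\check A,\ 0<j\le j_a\}.$$
The row at $(a,0)$ is the principal ideal of $\check B_2$ generated by $(0,j_a)$. For $j=(U,0)$, the column at $(0,j)$ is $\{(a,0):0<a\le\bigwedge U\}$. All other rows and columns are empty. Thus $S$ is a tensor.

Its range lies in $(1,0)^\perp$. The $j_a$ are unbounded in $J$, so the join of the range is $\top$. Hence (G) fails, and $B_2$ has type II because $\sigma\le\kappa$. □

Pseudocomplementation is a first-order property. Associativity of $\odot$ is not, even if infinite conjunctions and infinite strings of quantifiers are allowed.

**Proposition 7.1.** *No sentence of $L_{\infty\infty}$ in the language of posets holds in exactly those complete lattices for which $\odot$ is associative.*

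*Proof.* Such a sentence would belong to some $L_{\infty\kappa}$ and have some quantifier rank $\alpha$. Write $\equiv$ for equivalence with respect to all $L_{\infty\kappa}$-sentences of rank at most $\alpha$. We use two standard facts (see [2]). The relation $\equiv$ has only a set of classes. It holds iff the second player wins the Ehrenfeucht–Fraïssé game with ordinal clock $\alpha$ and moves of length less than $\kappa$.

Playing two games side by side shows that $\equiv$ is preserved by binary products and by adjoining a top. The regular cardinals form a proper class, so there are infinite regular $\mu<\lambda$ with $\mathcal P\mu\equiv\mathcal P\lambda$ and $(\mu,\le)\equiv(\lambda,\le)$. Then $\mathcal P\mu\ltimes\lambda\equiv\mathcal P\lambda\ltimes\mu$. By Example (4) in Section 6, the first lattice has type I and the second has type III. □

## 8. UNITS AND SEMICATEGORIES

In the presence of a unit, the distributive laws can be dropped from [4, Theorem 9.1] altogether.

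**Theorem 8.1.** *For a complete lattice $B$, the following are equivalent:*

(a) *$B$ is atomic and boolean.*
(b) *$\check B\otimes\check B$ is a unital quantale.*
(c) *$\check B\otimes\check B$ is a monoid.*
(d) *$\check B\otimes\check B$ has a one-sided neutral element and satisfies a nontrivial bracketing identity.*

*Proof.* (a) ⇒ (b) is contained in [4, Theorem 9.1], and (b) ⇒ (c) ⇒ (d) is clear.

For (d) ⇒ (a) we adapt the argument of [4, Proposition 9.1]. By symmetry let $I$ be left neutral, and form principal ideals in $\check B$. From $I\odot({\downarrow}b\times\check B)={\downarrow}b\times\check B$ we obtain $\ell(I({\downarrow}b))={\downarrow}b$ for all $b\in\check B$. So $x\,I\,y$ implies $x\le b$ whenever $0<b\le y$, which forces $x$ to be an atom. Each $b\in\check B$ is the join of $I({\downarrow}b)$, so $B$ is atomistic. By Corollary 6.1 (2) it is boolean. □

In any groupoid with a two-sided unit, a nontrivial bracketing identity implies associativity, but a one-sided unit does not suffice in general (Geoghegan and Guzmán [6]).

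Finally, we apply Theorem 5.1 to classes with many members. This shows that the semicategory and the category in [4, Section 10] remain the largest possible ones when all complete lattices are admitted as objects.

**Corollary 8.1.** *Let $\mathfrak S$ be a nonempty class of complete lattices, with the hom-sets $\check A\otimes\check B$ and the composition $\odot$.*

(1) *$\mathfrak S$ is a semicategory iff $g[\check A]\subseteq c^\perp$ implies $\bigvee g[\check A]\in c^\perp$ for all $A,B\in\mathfrak S$, all Galois maps $g\colon A\to B$ and all $c\in B$.*

(2) *Suppose the members of $\mathfrak S$ have arbitrarily large cellular sets, as happens when $\mathfrak S$ contains all power set lattices. Then $\mathfrak S$ is a semicategory iff all its members are pseudocomplemented.*

(3) *$\mathfrak S$ is a category iff all its members are atomic and boolean.*

*Proof.* (1) As in Theorem 6.1, the condition expresses tameness. Apply Theorem 5.1.

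(2) A semicategory satisfies (C), so $\operatorname{sat}A\le\operatorname{add}B$ for all $A,B\in\mathfrak S$. This forces $\operatorname{add}B=\infty$. The converse follows from (1).

(3) Necessity follows from Theorem 8.1, and sufficiency from [4, Corollary 10.1]. □
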